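\documentclass[journal,draftcls,onecolumn,12pt,twoside]{IEEEtran}
\usepackage{amsmath, amsfonts, amssymb, amsthm}
\theoremstyle{definition}
\newtheorem{theorem}{Theorem}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem*{example}{Example}

\begin{document}
\title{Circular-Shift Linear Network Codes \\ of Odd Block Length by Counting Roots}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Circular-shift linear network coding (LNC) uses only cyclic shifts and bit-wise additions. Sun, Tang, Li, Yang and Long proved that, for every odd $L$, a scalar linear code induces an $L$-dimensional circular-shift linear solution at rate $J/L$, where $J$ counts the $L^{th}$ roots of unity at which the scalar code is a solution. We give a proof of this theorem in a few lines: a message of $J$ bits is a polynomial of degree less than $J$, and a message that some receiver cannot distinguish from zero has $J$ roots. The proof also covers the particular source encoding matrix of Sun \emph{et al.} A single greedy lemma then gives the existence and polynomial-time construction of solutions at rate $\phi(L)/L$, and the asymptotic solvability of every multicast network. One secondary claim, on the number of shifts per kernel at rate $\phi(L)/L$, is recovered only in part; its original proof has a gap in the remaining cases.
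\end{abstract}

\section{Introduction}
In a multicast network, a source sends $\omega$ messages to every member of a set $T$ of receivers, over edges that each carry $L$ bits. In circular-shift linear network coding (LNC), an intermediate node may only shift its incoming sequences cyclically and add them. If messages of $L'$ bits can be recovered by all receivers, the code is a solution at rate $L'/L$.

For primes $L$ with primitive root $2$, codes of this kind were studied in \cite{Rotate,BASIC} with sequences written as polynomials, and in \cite{Tang} with kernels written as matrices. Sun \emph{et al.} \cite{Sun} treated every odd $L$. Their main theorem \cite[Theorem 4]{Sun} converts an arbitrary scalar linear code over GF($2^{m_L}$), where $m_L$ is the order of $2$ modulo $L$, into a circular-shift linear solution at an explicit rate $J/L$. Its proof occupies three appendices. They block-diagonalize the transfer matrix, show that a certain source encoding matrix is binary, and compute the rank of the product of the two.

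Later work offers other routes. Natarajan and Joy \cite{NJ} code over an ideal of a group algebra and use the decomposition of that algebra into fields. Further source encoding matrices were designed in \cite{TangCL}. Jin \emph{et al.} \cite{Jin} construct compatible pairs of encoding and reduction matrices from Vandermonde matrices, and zero padding is one of their examples. Closest to this paper, Chen \emph{et al.} \cite[Proposition 1]{Chen}, working on rank-metric codes, combine zero padding with reduction modulo a divisor of $x^L-1$, so that packets form a quotient algebra.

Thus neither polynomial notation nor zero padding is new. The simplification here is that decodability can be proved without any of this structure. We show only that the map from messages to received data has zero kernel. For zero padding this takes no ideal or quotient, no decomposition, no decoding matrix and no conjugacy of roots. The paper is arranged as follows.
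\begin{itemize}
\item Section II fixes the model. Section III proves the main theorem of \cite{Sun} in full, both for zero padding and for the source encoding matrix used there. It also proves the rank formula of \cite[Theorem 1]{Sun}.
\item Section IV constructs solutions at rate $\phi(L)/L$ by merging the routing solutions of the individual receivers. Under the hypothesis of \cite[Theorem 7]{Sun} we always obtain the stated rate. We obtain the stated degree under an additional condition which the proof in \cite{Sun} uses tacitly, and also for all degrees at least $m_L$. In the remaining cases we prove only a weaker bound on the degree.
\item Section V deduces asymptotic solvability \cite[Theorem 10]{Sun}, with a redundancy that is bounded over all odd $L$.
\end{itemize}
The Appendix describes the gap just mentioned and lists the notation. Statement numbers of \cite{Sun} refer to its arXiv version. The proofs use only elementary facts on polynomials, determinants and finite fields.

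\section{Preliminaries}
We use the model of \cite{Sun}. The network is a finite directed acyclic multigraph. Its source $s$ has a set $\mathrm{Out}(s)$ of $\omega$ outgoing edges. Each receiver $t\in T$ has a set $\mathrm{In}(t)$ of $\omega$ incoming edges and is joined to $s$ by $\omega$ edge-disjoint paths. Edges $d,e$ form an \emph{adjacent pair} if $d$ enters and $e$ leaves the same non-source node.

A \emph{polynomial code} assigns a kernel $k_{d,e}(x)\in\mathrm{GF}(2)[x]$ to each adjacent pair. It determines column vectors $\mathbf{f}_e(x)$ of length $\omega$ by
\begin{equation}
\label{eqn:recursion}
[\mathbf{f}_e(x)]_{e\in\mathrm{Out}(s)}=\mathbf{I}_\omega,\qquad
\mathbf{f}_e(x)=\sum\nolimits_{d}\mathbf{f}_d(x)k_{d,e}(x)\quad (e\notin \mathrm{Out}(s)),
\end{equation}
where $d$ runs over the edges for which $(d,e)$ is adjacent. The \emph{transfer matrix} of $t$ is $\mathbf{M}_t(x)=[\mathbf{f}_e(x)]_{e\in\mathrm{In}(t)}$. Its entry for a source edge and an edge of $\mathrm{In}(t)$ is the sum, over all paths from the first to the second, of the product of the kernels along the path. Substituting a field element $\beta$ for $x$ gives the \emph{scalar linear code} $(k_{d,e}(\beta))$. It is a \emph{solution} if every $\mathbf{M}_t(\beta)$ is invertible.

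Throughout, $L$ is odd and $\alpha$ is a primitive $L^{th}$ root of unity over GF($2$). Every primitive $L^{th}$ root of unity has a minimal polynomial of degree $m_L$. In particular $\mathrm{GF}(2)[\alpha]=\mathrm{GF}(2^{m_L})$, so every scalar linear code over this field equals $(k_{d,e}(\alpha))$ for some polynomial code. Any such polynomial code may be used below.

Let $\mathbf{C}_L$ be the $L\times L$ matrix that shifts a row vector cyclically one place to the right. In the \emph{induced circular-shift linear code}, every edge carries a vector $\mathbf{m}_e\in\mathrm{GF}(2)^L$, and $\mathbf{m}_e=\sum_d\mathbf{m}_d\,k_{d,e}(\mathbf{C}_L)$ for $e\notin\mathrm{Out}(s)$. The code has \emph{degree} $\delta$ if each $k_{d,e}(\mathbf{C}_L)$ is a sum of at most $\delta$ powers of $\mathbf{C}_L$. Given a binary $L'\times L$ matrix $\mathbf{G}$, the source encodes messages $\mathbf{a}_1,\ldots,\mathbf{a}_\omega\in\mathrm{GF}(2)^{L'}$ by sending $\mathbf{a}_i\mathbf{G}$ on its $i^{th}$ edge; that is, its source encoding matrix is $\mathbf{I}_\omega\otimes\mathbf{G}$. The code is an \emph{$(L',L)$ linear solution} if, for every receiver, the linear map from the messages to the received vectors is injective.

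We identify a row vector $[c_0~\ldots~c_{L-1}]$ with the polynomial $\sum_i c_ix^i$. Multiplication by $\mathbf{C}_L$ is then multiplication by $x$ modulo $x^L-1$. If the source sends $\mathbf{u}(x)=[u_1(x)~\ldots~u_\omega(x)]$, induction on \eqref{eqn:recursion} shows that $t$ receives $\mathbf{y}_t(x)=\mathbf{u}(x)\mathbf{M}_t(x) \bmod (x^L-1)$. Since $\alpha^L=1$,
\begin{equation}
\label{eqn:evaluation}
\mathbf{y}_t(\alpha^j)=\mathbf{u}(\alpha^j)\,\mathbf{M}_t(\alpha^j),\qquad 0\le j<L.
\end{equation}

\section{From Scalar Codes to Circular-shift Solutions}
\subsection{The Main Theorem}
Fix a polynomial code. Let $\mathcal{J}$ be the set of $j\in\{0,\ldots,L-1\}$ for which $(k_{d,e}(\alpha^j))$ is a solution, and let $J=|\mathcal{J}|$. There is nothing to transmit if $J=0$, so assume $J\ge1$. Put
\[
\tilde{\mathbf{V}}=[\alpha^{ji}]_{j\in\mathcal{J},\,0\le i<J},\qquad
\mathbf{W}=[\alpha^{-ji}]_{j\in\mathcal{J},\,0\le i<L},
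\]
with rows indexed by $j$. The Vandermonde matrix $\tilde{\mathbf{V}}$ is invertible, and $\tilde{\mathbf{V}}^{-1}\mathbf{W}$ is the matrix written $\tilde{\mathbf{V}}^{-1}\tilde{\mathbf{I}}_\mathcal{J}\mathbf{V}_L^{-1}$ in \cite{Sun}. Part (b) below is \cite[Lemma 3 and Theorem 4]{Sun}. A reader who only wants a solution at rate $J/L$ can stop after part (a).

\begin{theorem}
\label{thm:main}
For every odd $L$ and every polynomial code, the following hold.
\begin{itemize}
\item[(a)] With $\mathbf{G}=[\mathbf{I}_J~\mathbf{0}]$, the induced circular-shift linear code is a $(J,L)$ linear solution.
\item[(b)] The matrix $\mathbf{G}=\tilde{\mathbf{V}}^{-1}\mathbf{W}$ is binary, and it too makes the induced code a $(J,L)$ linear solution.
\end{itemize}
\end{theorem}

\begin{proof}
Suppose that some receiver $t$ gets $\mathbf{y}_t=\mathbf{0}$. For $j\in\mathcal{J}$ the matrix $\mathbf{M}_t(\alpha^j)$ is invertible, so \eqref{eqn:evaluation} gives $\mathbf{u}(\alpha^j)=\mathbf{0}$. It therefore suffices to show that $\mathbf{a}=\mathbf{0}$ whenever the polynomial $u=\mathbf{a}\mathbf{G}$ vanishes at $\alpha^j$ for all $j\in\mathcal{J}$.

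(a) Here $u$ has coefficient vector $\mathbf{a}$ followed by zeros. It has degree less than $J$ and $J$ distinct roots, so $\mathbf{a}=\mathbf{0}$.

(b) Row $j$ of $\mathbf{W}$, read as a polynomial, has the value $\sum_{i=0}^{L-1}\alpha^{(l-j)i}$ at $\alpha^l$. This is $1$ for $l=j$, because $L$ is odd, and $0$ otherwise. Hence $\mathbf{a}\tilde{\mathbf{V}}^{-1}=[u(\alpha^j)]_{j\in\mathcal{J}}=\mathbf{0}$, and $\mathbf{a}=\mathbf{0}$.

It remains to see that $\mathbf{G}$ is binary. Let $D(x)=\prod_{t\in T}\det\mathbf{M}_t(x)\in\mathrm{GF}(2)[x]$. The roots of $x^L-1$ are simple, and $j\in\mathcal{J}$ means $D(\alpha^j)\ne0$. Therefore
\begin{equation}
\label{eqn:p}
p(x):=\prod\nolimits_{j\in\mathcal{J}}(x-\alpha^j)=\frac{x^L-1}{\gcd(x^L-1,\,D(x))}
\end{equation}
is a binary polynomial. The remainder of $x^{L-i}$ modulo $p(x)$ is binary, has degree less than $J$, and equals $\alpha^{-ji}$ at $\alpha^j$ for every $j\in\mathcal{J}$. So $\tilde{\mathbf{V}}$ times its coefficient column is column $i$ of $\mathbf{W}$. That coefficient column is thus column $i$ of $\mathbf{G}$.
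\end{proof}

\begin{example}
Take the following instance from \cite{Sun}: $L=7$, $\alpha^3=\alpha+1$, and one receiver with $\det\mathbf{M}_t(x)=1+x+x^2+x^4$. Then $p(x)=x^3+x+1$ and $\mathcal{J}=\{1,2,4\}$. The remainders of $x^7,x^6,\ldots,x$ modulo $p(x)$ are the columns of
\[
\mathbf{G}=\begin{bmatrix}1&1&1&0&1&0&0\\0&0&1&1&1&0&1\\0&1&1&1&0&1&0\end{bmatrix},
\]
the matrix found in \cite{Sun} by inversion over GF($2^3$). It is observed there that writing the message in positions $1,2,4$ fails. Indeed $x+x^2+x^4$ is a multiple of $p(x)$. Positions $0,1,2$ work by part (a). \hfill $\blacksquare$
\end{example}

\subsection{The Code Rate and the Rank Formula}
By \eqref{eqn:p}, the rate is found from one greatest common divisor over GF($2$):
\begin{equation}
\label{eqn:rate}
J=L-\deg\gcd(x^L-1,\,D(x)).
\end{equation}
If $(k_{d,e}(\alpha))$ is a solution, then $\alpha$ is a root of the binary polynomial $p(x)$, so $J\ge m_L$. Thus every scalar linear solution over GF($2^{m_L}$) induces a circular-shift linear solution at rate at least $m_L/L$.

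The rank formula \cite[Theorem 1]{Sun} was not needed above, but it also follows from \eqref{eqn:evaluation}. Write $\mathbf{M}_t(\mathbf{C}_L)$ for the binary $\omega L\times\omega L$ matrix of the map $\mathbf{u}\mapsto\mathbf{y}_t$.

\begin{proposition}
For every receiver $t$, $\mathrm{rank}\,\mathbf{M}_t(\mathbf{C}_L)=\sum_{j=0}^{L-1}\mathrm{rank}\,\mathbf{M}_t(\alpha^j)$.
\end{proposition}
\begin{proof}
Extend scalars to GF($2^{m_L}$), which preserves both the rank and \eqref{eqn:evaluation}. A polynomial of degree less than $L$ is determined by its values at the $L$ points $\alpha^j$, and these values are arbitrary. In these coordinates, \eqref{eqn:evaluation} says that $\mathbf{u}\mapsto\mathbf{y}_t$ is the direct sum of the maps $\mathbf{M}_t(\alpha^j)$.
\end{proof}

\section{Construction of Solutions at Rate $\phi(L)/L$}
\subsection{Existence}
Each receiver on its own can be served by routing. We merge these routings into one code, a kernel at a time. Fixing one coefficient at a time for all receivers is the idea of simultaneous matrix completion, due to Harvey, Karger and Murota \cite{HKM}, and starting from flow paths goes back to Jaggi \emph{et al.} \cite{Jaggi}. The version below replaces both the Schwartz--Zippel argument and the separate algorithm of \cite{Sun}.

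\begin{lemma}
\label{lemma:merge}
Let $\beta_1,\ldots,\beta_h$ lie in a field containing GF($2$). Let $S$ be a set of more than $h|T|$ binary polynomials which take pairwise distinct values at each $\beta_i$. Then there is a polynomial code with kernels in $S$ such that $(k_{d,e}(\beta_i))$ is a solution for every $i$.
\end{lemma}
\begin{proof}
Give each receiver $t$ a private polynomial code, with kernel $1$ on the adjacent pairs along $\omega$ edge-disjoint paths from $s$ to $t$, and $0$ elsewhere. Under this code $\mathbf{M}_t$ is a permutation matrix. We visit the adjacent pairs in any order and maintain the following invariant: under the private code of $t$, $\det\mathbf{M}_t(\beta_i)\neq0$ for all $i$.

On visiting $(d,e)$, fix $t$ and $i$. In the private code of $t$, replace the kernel of $(d,e)$ by a variable $z$, and evaluate the other kernels at $\beta_i$. The network is acyclic, so a path uses $(d,e)$ at most once. A path that does use it consists of a path ending with $d$ and a path starting with $e$. Hence the transfer matrix is $\mathbf{A}+z\mathbf{b}\mathbf{c}$, where the matrix $\mathbf{A}$, the column $\mathbf{b}$ and the row $\mathbf{c}$ do not involve $z$. As $\mathbf{b}\mathbf{c}$ has rank at most one, the determinant has degree at most one in $z$. It is nonzero at the current value of the kernel, so it has at most one root. This excludes at most one member of $S$.

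Over all $t$ and $i$, at most $h|T|$ members are excluded. Choose another member and make it the kernel of $(d,e)$ in every private code. The invariant persists. After the last pair, all private codes are the same code, and it has the required property.
\end{proof}

Call a set of binary polynomials \emph{separated} if its members take pairwise distinct values at every primitive $L^{th}$ root of unity. Let $\mathcal{K}_\delta^{(x)}$ be the set of binary polynomials of degree less than $L$ with at most $\delta$ terms.

\begin{theorem}
\label{thm:existence}
If $S\subseteq\mathcal{K}_\delta^{(x)}$ is separated and $\frac{m_L}{\phi(L)}|S|>|T|$, then the network has a $(\phi(L),L)$ circular-shift linear solution of degree $\delta$.
\end{theorem}
\begin{proof}
The $\phi(L)$ primitive $L^{th}$ roots of unity fall into $h=\phi(L)/m_L$ classes according to their minimal polynomials. Apply Lemma \ref{lemma:merge} with one $\beta_i$ from each class. The binary polynomial $D(x)$ is nonzero at each $\beta_i$, hence on its whole class. So $J\ge\phi(L)$, and Theorem \ref{thm:main}(a) applies, with any surplus message bits set to zero.
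\end{proof}

The threshold in \cite{Sun} is stated in terms of the number $K_\delta$ of distinct values that the members of $\mathcal{K}_\delta^{(x)}$ take at $\alpha$. To compare with it, consider the condition
\begin{itemize}
\item[$(\ast)$] two members of $\mathcal{K}_\delta^{(x)}$ that agree at one primitive $L^{th}$ root of unity agree at all of them.
\end{itemize}
It holds when $\delta=1$, since $\{0,1,x,\ldots,x^{L-1}\}$ is separated. It holds for every $\delta$ when $m_L=\phi(L)$, since all primitive roots then share one minimal polynomial.

\begin{corollary}
\label{cor:K}
Suppose $\frac{m_L}{\phi(L)}K_\delta>|T|$. Then the network has a $(\phi(L),L)$ circular-shift linear solution of degree $\lceil\log_2K_\delta\rceil$. If $\delta\ge m_L$ or $(\ast)$ holds, it has one of degree $\delta$. In particular, it has one of degree $1$ whenever $m_L\ge|T|$.
\end{corollary}
\begin{proof}
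Let $n=\lceil\log_2K_\delta\rceil$. Since $K_\delta\le2^{m_L}$, we have $n\le m_L$. The $2^n\ge K_\delta$ binary polynomials of degree less than $n$ are separated, because no nonzero binary polynomial of degree less than $m_L$ vanishes at a primitive $L^{th}$ root of unity. Theorem \ref{thm:existence} now gives degree $n$, which also settles the case $\delta\ge m_L$.

Under $(\ast)$, choose one member of $\mathcal{K}_\delta^{(x)}$ for each value at $\alpha$. This is a separated set of size $K_\delta$, and Theorem \ref{thm:existence} gives degree $\delta$. The last claim follows from $K_1=L+1>\phi(L)$.
\end{proof}

\noindent\textbf{Remark.} In \cite[Theorem 7]{Sun}, degree $\delta$ is asserted with no further condition. We neither prove nor disprove this when $\delta<m_L$ and $(\ast)$ fails. The argument in \cite{Sun} does not cover these cases either, as it relies on $(\ast)$; see Appendix-\ref{app:gap}.

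\subsection{Efficient Construction}
The proof of Lemma \ref{lemma:merge} is already an algorithm, whose input is the network and any $h|T|+1$ members of $S$. For each adjacent pair and each $(t,i)$, it finds the excluded value by computing the determinant at $z=0$ and at $z=1$. Each computation takes one pass through \eqref{eqn:recursion} and one Gaussian elimination of order $\omega$. The solution of Theorem \ref{thm:existence} is therefore obtained with a number of operations in GF($2^{m_L}$) that is polynomial in $L$ and the size of the network.

We do not claim to match the running time of \cite[Algorithm 8]{Sun}, which maintains dual bases. On the other hand, the threshold here is the same for construction as for existence, whereas that algorithm assumes $\lfloor\frac{m_L}{\phi(L)}K_\delta\rfloor>|T|$.

\section{Asymptotic Solvability}
A network is \emph{asymptotically circular-shift linearly solvable} if it has circular-shift linear solutions at rates arbitrarily close to $1$. In \cite{Sun} this is proved by choosing primes $L$ with large $m_L$. We instead leave $x$ as an indeterminate, as is customary for convolutional network codes (see, e.g., \cite{KM}). One code then serves all large odd $L$.

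\begin{theorem}
For every multicast network there are a polynomial code and an integer $\Delta$ such that, for every odd $L>\Delta$, the induced circular-shift linear code is an $(L-\Delta,L)$ linear solution of degree $1$. Hence every multicast network is asymptotically circular-shift linearly solvable.
\end{theorem}
\begin{proof}
Apply Lemma \ref{lemma:merge} in the field of rational functions over GF($2$), with $h=1$, $\beta_1=x$ and $S=\{1,x,\ldots,x^{|T|}\}$. This gives monomial kernels with $D(x)\ne0$. Put $\Delta=\deg D$. At most $\Delta$ of the points $\alpha^j$ are roots of $D$, so $J\ge L-\Delta$, and Theorem \ref{thm:main}(a) applies.
\end{proof}

\section{Summary and Concluding Remarks}
The passage from scalar codes to circular-shift solutions of odd block length rests on the identity \eqref{eqn:evaluation} and on the fact that a nonzero polynomial has no more roots than its degree. The source encoding matrix of \cite{Sun} turns out to be a table of remainders. The same root count, applied to a determinant of degree one, produces the kernels. It remains open whether $\frac{m_L}{\phi(L)}K_\delta>|T|$ guarantees degree $\delta$ when $1<\delta<m_L$ and $(\ast)$ fails.

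\appendix
\subsection{The Role of Condition $(\ast)$ in \cite{Sun}}
\label{app:gap}
Theorem 7 of \cite{Sun} is deduced from Lemma 6 there. That lemma says that if $g$ is a nonzero polynomial over GF($2^{m_L}$) whose degree in each variable is less than $\frac{m_L}{\phi(L)}K_\delta$, then members of $\mathcal{K}_\delta^{(x)}$ can be substituted for the variables so that the result is nonzero at every primitive $L^{th}$ root of unity.

Its proof takes a union bound over the $K_\delta$ distinct values at $\alpha$, and matches these with the values at $\alpha^r$ through $k(\alpha)\mapsto k(\alpha^r)$. The analysis of the algorithm in \cite[Proposition 9]{Sun} uses the same step. On distinct values, this rule defines a bijection for every $r$ coprime to $L$ exactly when $(\ast)$ holds. The condition can fail. For $L=7$, $\delta=2$ and $\alpha^3=\alpha+1$, the polynomials $1+x$ and $x^3$ agree at $\alpha$, but their values at $\alpha^3$ are $\alpha$ and $\alpha^2$.

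The lemma as stated is also false for a separate reason. Take $L=7$, $\delta=1$ and $g(y)=y(y+1)(y+\alpha)$, so that $\frac{m_L}{\phi(L)}K_1=4>\deg g$. Each of $0,1,x,\ldots,x^6$ takes one of the values $0,1,\alpha$ at some primitive $7^{th}$ root of unity. This $g$ is not binary, whereas the polynomials arising from networks are. Neither example refutes \cite[Theorem 7]{Sun}, and neither affects the main theorem of \cite{Sun}.

\subsection{Notation}
\noindent
\begin{tabular}{ll}
$T$, $\omega$: & the set of receivers and the number of messages.\\
$m_L$, $\phi(L)$: & the order of $2$ modulo $L$, and Euler's totient of $L$.\\
$\alpha$: & a primitive $L^{th}$ root of unity over GF($2$).\\
$\mathbf{M}_t(x)$, $D(x)$: & the transfer matrix of $t$, and $\prod_t\det\mathbf{M}_t(x)$.\\
$\mathcal{J}$, $J$: & the set of $0\le j<L$ with $D(\alpha^j)\neq0$, and its size.\\
$\mathcal{K}_\delta^{(x)}$: & the binary polynomials of degree less than $L$ with at most $\delta$ terms.\\
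$K_\delta$: & the number of distinct values of these polynomials at $\alpha$.
\end{tabular}

\begin{thebibliography}{99}
\bibitem{Rotate} A. Keshavarz-Haddad and M. A. Khojastepour, ``Rotate-and-add coding: A novel algebraic network coding scheme,'' in \emph{Proc. IEEE Inf. Theory Workshop}, 2010.
\bibitem{BASIC} H. Hou, K. W. Shum, M. Chen, and H. Li, ``BASIC codes: Low-complexity regenerating codes for distributed storage systems,'' \emph{IEEE Trans. Inf. Theory}, vol. 62, 2016.
\bibitem{Tang} H. Tang, Q. T. Sun, Z. Li, X. Yang, and K. Long, ``Circular-shift linear network coding,'' \emph{IEEE Trans. Inf. Theory}, vol. 65, 2019; arXiv:1707.02163.
\bibitem{Sun} Q. T. Sun, H. Tang, Z. Li, X. Yang, and K. Long, ``Circular-shift linear network codes with arbitrary odd block lengths,'' \emph{IEEE Trans. Commun.}, vol. 67, 2019; arXiv:1806.04635.
\bibitem{NJ} L. P. Natarajan and S. K. Joy, ``Permute \& add network codes via group algebras,'' arXiv:2102.01519.
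\bibitem{TangCL} H. Tang, Q. T. Sun, X. Yang, and K. Long, ``On encoding and decoding of circular-shift linear network codes,'' \emph{IEEE Commun. Lett.}, vol. 23, 2019.
\bibitem{Jin} S. Jin, Z. Zhai, Q. T. Sun, and Z. Li, ``Circular-shift-based vector linear network coding and its application to array codes,'' arXiv:2412.17067.
\bibitem{Chen} Z. Chen, Z. Li, Z. Zhai, and Q. T. Sun, ``Quotient-linear MRD codes on circular-shift registers,'' arXiv:2612.05521.
\bibitem{HKM} N. J. A. Harvey, D. R. Karger, and K. Murota, ``Deterministic network coding by matrix completion,'' in \emph{Proc. ACM-SIAM Symp. Discrete Algorithms}, 2005.
\bibitem{Jaggi} S. Jaggi, P. Sanders, P. A. Chou, M. Effros, S. Egner, K. Jain, and L. Tolhuizen, ``Polynomial time algorithms for multicast network code construction,'' \emph{IEEE Trans. Inf. Theory}, vol. 51, 2005.
\bibitem{KM} R. Koetter and M. M\'edard, ``An algebraic approach to network coding,'' \emph{IEEE/ACM Trans. Netw.}, vol. 11, 2003.
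\end{thebibliography}

\end{document}
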